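\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Self-organized criticality in a network of neurons with depressing synapses.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We study the network of integrate-and-fire neurons with depressing synapses that Levina, Herrmann and Geisel proposed as a model of neuronal avalanches. They predicted that it becomes critical in the large population limit without any tuning. Later numerical work concluded that it only hovers around the critical point.

We prove that the model has a truly critical regime. Let the network have $N$ neurons and external inputs of order $N^{-\gamma}$, and let the maximal synaptic strength be any number larger than one. For $\gamma<1/3$, the avalanche sizes follow the critical Borel law, with exponent $3/2$, uniformly in time. For $\gamma<1/5$, the fluctuations of the mean synaptic strength vanish, and we determine the cutoff and the finite size scaling function. For $\gamma=1$, a scaling used in the simulations, almost all spikes belong to avalanches of size $N^{1-o(1)}$. The proofs rest on deviation inequalities which reduce the network to one scalar equation with memory.

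\section{Introduction}

This paper gives a proof that short term synaptic depression can bring a large network of spiking neurons to its critical point and keep it there. Criticality refers to the sizes of avalanches, which are the cascades of spikes caused by a single external input. A critical network has avalanches of size $k$ with frequency of order $k^{-3/2}$, up to a cutoff which diverges with the number of neurons.

Such statistics were observed in cortical tissue by Beggs and Plenz (2003) \cite{BP}. The model of Eurich et al.\ (2002) \cite{EHE} produces them when its synaptic strength, which is constant, is set to a critical value. For the mathematics of this static model, see Levina (2008) \cite{L} and Denker and Rodrigues (2011) \cite{DR}. Levina et al.\ (2007) \cite{LHG} let each synapse weaken when it is used and recover in between. They assumed that the network behaves like a static one whose strength is the mean transmitted strength. From this assumption they deduced that it is critical in the large population limit, for an unbounded range of parameters.

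This conclusion has been disputed. Bonachela and Mu\~noz (2009) \cite{BM} argued that systems without a conservation law need fine tuning to be critical. Bonachela et al.\ (2010) \cite{BFTM} simulated the model and found that the mean synaptic strength oscillates, with an amplitude that does not decrease with $N$. The model has since been a standard example of \emph{quasi-criticality}, see Costa et al.\ (2015) \cite{CCK} and the survey of Kinouchi et al.\ (2020) \cite{KPC}. We know of no rigorous result on the avalanche sizes of the dynamic model.

We show that the prediction of \cite{LHG} is correct when the size of the external inputs tends to zero slowly enough. These are our main results, Theorems \ref{theo:1} and \ref{theo:2}. The simulations of \cite{BFTM} use smaller inputs, and Proposition \ref{prop:small} shows that the size of the inputs matters.

Bernstein-type deviation bounds were used by Galves et al.\ (2020) \cite{GLPP} to compare a network with short term plasticity to its deterministic limit, and we use bounds of this type too. See also Cormier et al.\ (2026) \cite{CLS} for the long time behavior of a related limit equation. To reach individual avalanches we need two further steps. First, a comparison argument for the limit equation bounds the firing rate from below, and convexity then forces the transmitted strengths to be close to one. Second, we describe avalanche sizes as first passage times of a random walk, as in the classical theory of queues and parking, see Tanner (1961) \cite{T} and Chassaing and Louchard (2002) \cite{CL}. Our walk depends on the whole past of the network, so we use only estimates that hold for all starting points at once.

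{\bf Organisation of the paper.} Section 2 contains the model and the results. The limit equation is derived in Section 3 and analysed in Sections 4 and 5. Sections 6--8 complete the proofs.

\section{Overview of the paper.}

\subsection{Notation}
We write $\ell=\log N$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $K$, its complement has probability at most $N^{-K}$ for all large $N$. The critical Borel law is
$$b_k=\frac{k^{k-1}e^{-k}}{k!}\sim\frac{k^{-3/2}}{\sqrt{2\pi}},\qquad k\ge1 .$$

\subsection{Description of the model}
Neuron $i\in\{1,\dots,N\}$ has a potential $U_i(t)\in[0,1)$ and a synaptic strength $w_i(t)\in[0,\alpha]$. Let $P_1,\dots,P_N$ be independent Poisson processes of rate one. The dynamics has three parts.
\begin{itemize}
\item \emph{Recovery.} Between inputs, $U_i$ is constant and $w_i'=(\alpha-w_i)/\nu$.
\item \emph{Inputs.} At each jump of $P_i$, the potential $U_i$ increases by $I$. If it reaches $1$, an avalanche starts.
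\item \emph{Avalanches.} As long as some potential is at least $1$, the neuron $j$ with the largest potential spikes. Its potential decreases by $1$, all $N$ potentials increase by $w_j/N$, and then $w_j$ is replaced by $(1-u)w_j$.
\end{itemize}
The value of $w_j$ just before a spike is the \emph{strength of the spike}. Avalanches take no time, and they end because each neuron can transmit a total strength of at most $\alpha/u$. The \emph{size} of an avalanche is its number of spikes. All processes are right continuous.

These are equations (1) and (2) of \cite{LHG}, with $w_j=uJ_{ij}$, Poisson input times, and one input per neuron per unit of time. The static model is critical when all strengths equal $1$.

\begin{ass}\label{ass}
We fix $\alpha>1$, $u\in(0,1)$, $\nu>0$, $I_0>0$ and $\gamma\in(0,1]$, and put $I=I_0N^{-\gamma}$. The $U_i(0)$ are independent and uniform. The $w_i(0)\in[0,\alpha]$ are arbitrary. The initial state is independent of the $P_i$.
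\end{ass}

This assumption is in force throughout. We put
$$\rho=1-u,\qquad T=\nu\log\frac{\alpha-1+u}{\alpha-1},\qquad W(t)=\frac1N\sum_{i=1}^Nw_i(t).$$
A synapse needs time $T$ to recover from $\rho$ to $1$.

\subsection{Criticality}
Fix any time $t_*\ge0$, which may depend on $N$. Let $L_1,\dots,L_A$ be the sizes of the avalanches in $(t_*,t_*+N]$, and let $M=\sum_jL_j$ be the number of spikes. All statements below are uniform in $t_*$ and in the initial strengths. In particular they describe the network after an arbitrarily long time.

\begin{theo}\label{theo:1}
Let $\gamma<1/3$. There is $c>0$ such that w.o.p.\ the following hold.

1. We have $M=(1+o(1))N^2/T$ and $A=(1+o(1))N^2I$, and the strengths of the spikes satisfy
$$\frac1M\sum_{\rm spikes}(w-1)^2\le IN^{-c}.$$

2. The avalanche sizes satisfy
$$\sup_{k\ge1}\Big|\frac1A\#\{j:L_j=k\}-b_k\Big|\le N^{-c}.$$
\end{theo}

Thus the power law holds on a range of sizes which grows like a power of $N$, for all $\alpha>1$, $u$ and $\nu$. The next theorem concerns the two properties by which true criticality is distinguished from quasi-criticality in \cite{BFTM,CCK}: the mean strength should not fluctuate, and finite size scaling should hold without tuning.

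\begin{theo}\label{theo:2}
Let $\gamma<1/5$. The following limits hold in probability as $N\to\infty$.

1. The mean synaptic strength is asymptotically constant:
$$\frac1N\int_{t_*}^{t_*+N}\Big|W(t)-\Big(\alpha-\frac{u\nu}{T}\Big)\Big|\,dt\longrightarrow0 .$$

2. The cutoff is $(TI)^{-2}$, and for every $y>0$,
$$\frac1M\sum_{j=1}^AL_j1_{\{L_j\le y(TI)^{-2}\}}\longrightarrow\int_0^y\frac{e^{-x/2}}{\sqrt{2\pi x}}\,dx .$$
\end{theo}

The second item is the integrated form of the law $(2\pi)^{-1/2}k^{-3/2}e^{-k(TI)^2/2}$, each avalanche being weighted by its size. For small inputs the behavior is different.

\begin{prop}\label{prop:small}
Let $\gamma=1$. W.o.p., all but a fraction $O(1/\ell)$ of the $M$ spikes belong to avalanches of size at least $N/\ell^6$.
\end{prop}

The simulations of \cite{BFTM}, made for a variant without self-connections, use $\gamma=1$ and $\gamma\approx0.65$. Our results do not cover $1/3\le\gamma<1$, and we do not prove that the exponents $1/3$ and $1/5$ are optimal.

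\subsection{Constants}
The letters $C$ and $c$ denote positive constants that depend at most on the parameters in Assumption \ref{ass} and may vary between occurrences. The same applies to $O(\cdot)$. We always take $N$ large. Once an event is known to hold w.o.p., we work on it without further mention.

\section{Deviation inequalities and the limit equation}

\subsection{Thresholds}
Let $H(t)$ be the potential that each neuron has received from spikes up to time $t$, and let $\theta_i(t)=U_i(0)+IP_i(t)$. Then $U_i(t)$ is the fractional part of $\theta_i(t)+H(t)$, and
$$M_i(t)=\lfloor\theta_i(t)+H(t)\rfloor$$
increases by one at each spike of $i$.

The fractional parts of the $\theta_i(t_*)$ are independent and uniform. Shifting time, we may therefore take $t_*=0$, provided we allow $H(0)\in[0,1)$ and the $w_i(0)$ to be random and to depend on the $\theta_i(0)$. We do so from now on, and we put $H(s)=H(0)$ for $s<0$.

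The points of $\Z-\theta_i(t)$ are the \emph{thresholds} of neuron $i$, and $\Lambda_t$ is the set of all thresholds. A neuron spikes when $H$ reaches one of its thresholds. An input starts an avalanche exactly when its receiver has a threshold in $(H,H+I]$.

Let $M(t,t')$ and $A(t,t')$ be the numbers of spikes and of avalanches in $(t,t']$, and let $D(t,t')$ be the sum of $(w-1)^2$ over these spikes. The dynamics gives
\begin{equation}\label{eq:W}
dW=\frac{\alpha-W}{\nu}\,dt-u\,dH,\qquad\text{so that}\qquad H(t+a)-H(t)\le C(1+a).
\end{equation}
With $\psi(a)=(\alpha/\nu)e^{-a/\nu}$, it also gives
\begin{equation}\label{eq:w}
w_i(t)=w_i(0)e^{-t/\nu}\rho^{M_i(t)-M_i(0)}+\int_0^t\psi(a)\rho^{M_i(t)-M_i(t-a)}\,da .
\end{equation}
The integrand involves $H$ at two times only. This is why the following lemma suffices, although $H$ depends on all the neurons.

\subsection{Uniform deviation inequalities}
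Write $M_i(t,x)=\lfloor\theta_i(t)+x\rfloor$.

\begin{lem}\label{lem:dev}
W.o.p.\ the following hold.

(i) Each neuron receives at most $\ell$ inputs in any subinterval of $[0,N]$ of length one, and $\sum_iP_i(N)=N^2+O(\ell N)$.

(ii) Let $0\le s\le t\le t'\le N$ and $-1\le y\le x\le x'\le N^2$, and put $d=\min(1,x'-x+I(t'-t))$. Let $f_i$ be either
$$1_{\{M_i(t',x')>M_i(t,x)\}}\qquad\text{or}\qquad\rho^{M_i(t,x)-M_i(s,y)}-\rho^{M_i(t',x')-M_i(s,y)} .$$
Then, simultaneously for all these parameters,
$$\Big|\sum_{i=1}^Nf_i-N\E f_1\Big|\le C\ell\big(\sqrt{Nd}+\ell\big).$$
\end{lem}

\begin{proof}
Item (i) follows from Poisson tail bounds. In (ii), the $f_i$ are i.i.d.\ with values in $[0,1]$, and $\P(f_1\ne0)\le d$. For fixed parameters, Bernstein's inequality gives the bound with failure probability at most $2e^{-c\ell^2}$. So it holds w.o.p.\ for all parameters in the grid $N^{-10}\Z$.

Rounding $(t,x)$ down to the grid changes $M_i(t,x)$ only if $i$ has an input in the time cell or a threshold in the space cell. This has probability at most $2N^{-10}$. Hence w.o.p.\ at most $\ell$ neurons are affected, for every pair of cells. The expectations change by $O(N^{-10})$.
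\end{proof}

We record three consequences. For $d\le1$,
\begin{equation}\label{eq:count}
\#\big(\Lambda_t\cap(x,x+d]\big)=Nd+O(\ell\sqrt{Nd}+\ell^2).
\end{equation}
With $\bar v=(H(N)-H(0))/N$,
\begin{equation}\label{eq:M}
M=N^2(\bar v+I)+O(N).
\end{equation}
If $t'-t\le\ell^3$ and $H(t')-H(t)\le1/2$, no neuron spikes twice in $(t,t']$, and
\begin{equation}\label{eq:Mloc}
M(t,t')=Nd+O(\ell\sqrt{Nd}+\ell^2),\qquad d=H(t')-H(t)+I(t'-t).
\end{equation}

By \eqref{eq:count}, avalanches occur with intensity $NI+O(\ell\sqrt{NI}+\ell^2)$. Their counting process is a standard Poisson process run at the integrated intensity. W.o.p., that Poisson process has $r+O(\ell\sqrt r+\ell^2)$ points in every subinterval of $[0,N^3]$ of length $r$. Thus, if $\gamma<1$ and $NIh\ge\ell^2$,
\begin{equation}\label{eq:A}
A(t,t+h)=NIh\Big(1+O\Big(\frac{\ell}{\sqrt{NI}}+\frac{\ell}{\sqrt{NIh}}\Big)\Big).
\end{equation}
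If $\gamma=1$, the same argument gives $A\le C\ell^2N$.

\subsection{The limit equation}
Let $q$ be the linear interpolation of $r\mapsto\rho^r$ between the nonnegative integers. It is convex, with $q'(x)=-u\rho^{\lfloor x\rfloor}$ and
\begin{equation}\label{eq:q}
q(x)=1-ux+u^2\sum_{r\ge1}\rho^{r-1}(x-r)_+ .
\end{equation}
If $\theta$ is uniform on $[0,1)$, then $q(x)$ is the mean of $\rho^{\lfloor\theta+x\rfloor}$. Let $P$ be an auxiliary Poisson process of rate one, and let $E$ denote expectation over $P$ alone. For $x\ge H(t-)$, put
\begin{align*}
\hat W(t)&=\int_0^\infty\psi(a)\,E\,q\big(H(t)-H(t-a)+IP(a)\big)\,da,\\
F(t,x)&=\int_0^\infty\psi(a)\,E\,\rho^{\lfloor x-H(t-a)+IP(a)\rfloor}\,da .
\end{align*}
In an infinite population driven by $H$, the number $F(t,x)$ is the mean strength of the neurons that spike at the threshold $x$. The potential that this population transmits during $(t,t']$ is
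$$R(t,t')=\sum_{t<s\le t'}\int_{H(s-)}^{H(s)}F(s,x)\,dx+\int_t^{t'}\!\!\int_0^IF(s,H(s)+y)\,dy\,ds .$$
The limit equation is $dH=dR$. The network solves it up to the following error.

\begin{prop}\label{prop:limit}
W.o.p., for all $\ell^2\le t\le t'\le N$, we have $|W(t)-\hat W(t)|\le C\ell/\sqrt N$ and
\begin{equation}\label{eq:balance}
|H(t')-H(t)-R(t,t')|\le C\ell\Big(\sqrt{\frac dN}+\frac\ell N+\frac{t'-t}{\sqrt N}\Big),
\end{equation}
where $d=H(t')-H(t)+I(t'-t)$.
\end{prop}

\begin{proof}
Put $e=W-\hat W$ and
$$\Gamma(s,t)=\frac1N\sum_i\rho^{M_i(t)-M_i(s)}-E\,q\big(H(t)-H(s)+IP(t-s)\big).$$
By \eqref{eq:w}, $e(t)=\int_0^t\psi(t-s)\Gamma(s,t)\,ds+O(N^{-2})$ for $t\ge\ell^2$. Lemma \ref{lem:dev} gives
$$|\Gamma(s,t)|\le\frac{C\ell}{\sqrt N},\qquad|\Gamma(s,t')-\Gamma(s,t)|\le C\ell\Big(\sqrt{\frac dN}+\frac\ell N\Big).$$
This proves the first assertion, and it bounds $|e(t')-e(t)|$ by the right side of \eqref{eq:balance}.

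Next, $\partial_aE\,q(x+IP(a))=-u\int_0^IE\rho^{\lfloor x+y+IP(a)\rfloor}dy$. We write $\hat W(t)$ as an integral over $s=t-a$, differentiate between the jumps of $H$, and add the jumps. This gives $d\hat W=\nu^{-1}(\alpha-\hat W)dt-u\,dR$. Subtracting from \eqref{eq:W} yields $u(dH-dR)=-de-\nu^{-1}e\,dt$, and \eqref{eq:balance} follows.
\end{proof}

\section{Solutions of constant speed}
For $v>0$ and $y\ge0$, put
$$W_v=\int_0^\infty\psi(a)E\,q(va+IP(a))\,da,\qquad F_v(y)=\int_0^\infty\psi(a)E\rho^{\lfloor va+y+IP(a)\rfloor}da .$$
An integration by parts in $a$ gives
\begin{equation}\label{eq:Phi}
\Phi(v):=\frac{\alpha-W_v}{u\nu}-v=v\big(F_v(0)-1\big)+\int_0^IF_v(y)\,dy .
\end{equation}
The zeros of $\Phi$ are the constant speeds allowed by the limit equation. Since $W_v$ is convex and decreasing in $v$, the function $\Phi$ is concave and $\Phi'\ge-1$. It is positive at $0+$ and tends to $-\infty$, so it has a unique zero $v_*$.

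Let $a_r$ be the first $a$ with $va+y+IP(a)\ge r$. Then
\begin{equation}\label{eq:lip}
F_v(y)=\alpha-u\alpha\sum_{r\ge1}\rho^{r-1}Ee^{-a_r/\nu}.
\end{equation}
Each $a_r$ is $1/v$-Lipschitz in $y$. Hence $F_v$ is nonincreasing and $\alpha/(\nu v)$-Lipschitz.

Finally, define on $[0,\alpha)$
$$g(w)=\log\frac{\alpha-\rho w}{\alpha-w},\qquad\kappa=g'(1).$$
We have $g(1)=T/\nu$ and $g''\ge(1-\rho^2)/\alpha^2$.

\begin{lem}\label{lem:speed}
We have
$$T(v_*+I)=1+\kappa\nu I+O(I^2),\qquad F_{v_*}(0)=1-TI+O(I^2).$$
Moreover $cx\le\Phi(v_*-x)\le x$ for $0\le x\le v_*/2$.
\end{lem}

\begin{proof}
Let $W_v^0$ and $\Phi_0$ be the functions obtained for $I=0$. Summing a geometric series gives $\Phi_0(v)=v\big(g^{-1}(1/(\nu v))-1\big)$. Thus $\Phi_0(1/T)=0$ and $\Phi_0'(1/T)=-T/(\kappa\nu)$.

The process $\xi_a=I(P(a)-a)$ is a centred martingale. For $a\in[j,j+1]$ and any $x$,
$$0\le E(x+\xi_a-r)_+-(x-r)_+\le E\big(|\xi_{j+1}|-|x-r|\big)_+ .$$
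For $x=(v+I)a$, the integral of the right side over $a$ is at most $I^2(j+1)/v$. We sum over $j$ with the weights $\psi(j)$ and use \eqref{eq:q}. This gives $W_v=W^0_{v+I}+O(I^2)$, and so
$$\Phi(v)=\Phi_0(v+I)+I+O(I^2),$$
uniformly on compact subsets of $(0,\infty)$. The expansion of $v_*$ follows. That of $F_{v_*}(0)$ follows from \eqref{eq:Phi} and the Lipschitz bound. The last assertion follows from concavity, from $\Phi(v_*/2)\ge c$ and from $\Phi'\ge-1$.
\end{proof}

\section{Concentration of the transmitted strengths}
In Sections 5--7 we assume $\gamma<1/3$. Then
$$\eps:=\ell^2(NI)^{-1/2}\le IN^{-c}.$$

\begin{prop}\label{prop:speed}
W.o.p., $\bar v\ge v_*-C\eps$.
\end{prop}

\begin{proof}
Let $v=v_*-K\eps$, where the constant $K$ is chosen below. Since $0\le\Phi(v)\le K\eps=o(I)$, identity \eqref{eq:Phi} gives $1-F_v(0)\ge TI/2$. Put $f(t)=H(t)-vt$ and $f_0=\inf_{t\le\ell^2}f(t)$. We claim that $f\ge f_0-\eps$ on $[0,N]$. As $f_0\ge H(0)-v\ell^2$, this proves the proposition.

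Suppose the claim fails, and put
$$t_2=\inf\{t:f(t)<f_0-\eps\},\qquad t_1=\sup\{t\le t_2:f(t)\ge f_0\},\qquad p=t_2-t_1 .$$
The function $f$ is right continuous and jumps only upwards. Hence $t_1\ge\ell^2$, $f(t_1)=f_0$ and $f(t_2)=f_0-\eps$, so that $H(t_2)-H(t_1)=vp-\eps$. For $s\in(t_1,t_2]$ and all $a\ge0$,
$$H(s)-H(s-a)\le va+\eps .$$
It follows that $F(s,x)\ge F_v(\eps)$ for $H(s-)\le x\le H(s)$, and that $F(s,H(s)+y)\ge F_v(y+\eps)$. Therefore
\begin{align*}
R(t_1,t_2)-\big(H(t_2)-H(t_1)\big)&\ge\big(F_v(\eps)-1\big)(vp-\eps)+p\int_0^IF_v(y+\eps)\,dy\\
&\ge p\big(\Phi(v)-C\eps\big)+\eps\big(1-F_v(0)\big),
\end{align*}
where $C$ does not depend on $K$. By Lemma \ref{lem:speed}, we can choose $K$ so that the last line is at least $\eps p+\eps TI/2$. Now \eqref{eq:balance} gives
$$\eps p+\eps TI/2\le C\big(\ell\sqrt{p/N}+\ell^2/N+\ell p/\sqrt N\big).$$
The last two terms on the right are $o(\eps I)$ and $o(\eps p)$. The left side is at least $c\eps\sqrt{pI}=c\ell^2\sqrt{p/N}$, so the first term is negligible too. This is a contradiction.
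\end{proof}

\begin{proof}[Proof of the first item of Theorem \ref{theo:1}]
After the first spike of neuron $i$, the quantity $\log(\alpha-w_i)$ starts from at least $\log(\alpha u)$ and never exceeds $\log\alpha$. It decreases at rate $1/\nu$ and increases by $g(w)$ at a spike of strength $w$. So the sum of $g(w)$ over the later spikes of $i$ in $(0,N]$ is at most $N/\nu+C$.

We insert $g(w)\ge T/\nu+\kappa(w-1)+c(w-1)^2$ and sum over $i$. The strengths of all spikes add up to $N^2\bar v$, and the first spikes contribute $O(N)$. With \eqref{eq:M} and Lemma \ref{lem:speed} we obtain
$$c\,D(0,N)\le N^2\Big(\frac{1-T(\bar v+I)}{\nu}+\kappa I\Big)+CN\le N^2\Big(\frac T\nu(v_*-\bar v)+CI^2\Big).$$
Together with Proposition \ref{prop:speed}, this shows that $\bar v=1/T+o(1)$ and
\begin{equation}\label{eq:D}
D(0,N)\le CN^2(\eps+I^2).
\end{equation}
We conclude by \eqref{eq:M} and \eqref{eq:A}.
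\end{proof}

\section{First passage times and proof of Theorem \ref{theo:1}}

\subsection{Short time windows}
Let $n=\lceil N^\beta\rceil$ for a small $\beta>0$, to be fixed below. We consider windows $(t,t+h]$ and put $m=nNh$. In both applications, $mh\le1/n$ and $\ell^2\le m=o(N)$. We call $t\in[0,N-h]$ \emph{calm} if $M(t,t+h)\le m$ and no input during the window moves a threshold from or into the interval $(H(t),H(t)+\alpha m/N]$. This interval contains all the values that $H$ passes during the window.

\begin{lem}\label{lem:calm}
W.o.p., all but a fraction $C/n$ of the times are calm.
\end{lem}

\begin{proof}
The time average of $M(t,t+h)$ is at most $CNh$, so Markov's inequality deals with the first condition. Given the first, the second can fail only through an input to a neuron with a threshold within $\alpha m/N$ of the current value of $H$ or of $H+I$. By \eqref{eq:count}, such inputs have intensity at most $Cm$. W.o.p.\ there are at most $CmN$ of them, and they affect a fraction at most $Cmh$ of the times.
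\end{proof}

Let $t$ be calm. A \emph{run} is a sequence of consecutive avalanches in $(t,t+h]$. Let $x$ be the value of $H$ just before a run, let $x_s$ be its value after $s$ spikes of the run, and put
$$Z(s)=s-\#\big(\Lambda_t\cap(x,x_s]\big).$$
During the $j$th avalanche of the run, $j-Z(s)$ spikes are waiting to be emitted. So this avalanche ends when $Z$ first reaches $j$.

Let $\bar x$ be $x$ rounded down to $N^{-10}\Z$. For a deterministic $\mu\in(0,1]$, we compare $Z$ with
$$Y(s)=s-\#\big(\Lambda_t\cap(\bar x,\bar x+\mu s/N]\big).$$
Let $\Sigma(s)$ be the sum of $w-\mu$ over the first $s$ spikes of the run. Then $x_s=x+(\mu s+\Sigma(s))/N$, and \eqref{eq:count} gives
\begin{equation}\label{eq:ZY}
|Z(s)-Y(s)|\le C\big(|\Sigma(s)|+\ell^2\big).
\end{equation}

Although $t$ and $\bar x$ depend on the dynamics, we have the following \emph{transfer principle}. Consider a property of the points in an interval of length less than one around $\bar x$, and suppose that it holds w.o.p.\ for a Poisson process of intensity $N$. Then w.o.p.\ it holds for $\Lambda_t$, for all $t\le N$ and all grid points $\bar x$ at once. Indeed, given the $P_i$, the set $\Lambda_t$ takes polynomially many values, and each consists of $N$ independent uniform points modulo one. Such points form a Poisson process conditioned on an event of probability at least $c/\sqrt N$. A union bound concludes.

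For a Poisson process, $Y$ is a random walk with steps $1-\mathrm{Poisson}(\mu)$. Let $S_j$ be its first passage time at $j$. The variables $\lambda_j=S_j-S_{j-1}$ are i.i.d., and the Borel--Tanner formula \cite{T} states that
$$\P(S_j=s)=\frac js\,e^{-\mu s}\frac{(\mu s)^{s-j}}{(s-j)!}.$$
In particular, since $S_j$ is stochastically largest for $\mu=1$,
\begin{equation}\label{eq:borel}
\P(\lambda_1=k)=b_k\,\mu^{-1}(\mu e^{1-\mu})^k,\qquad\P(S_j\ge k)\le Cj/\sqrt k .
\end{equation}

\subsection{Proof of the second item of Theorem \ref{theo:1}}
Fix $\beta$ so small that $n^{25}(\eps/I+I)\to0$. Take $\mu=1$ and $h=n/(NI)$, so that $m=n^2/I$. By \eqref{eq:A}, every window contains at most $2n$ avalanches. Call $t$ \emph{regular} if it is calm and $D(t,t+h)\le n^{-20}$. By \eqref{eq:D}, the time average of $D(t,t+h)$ is at most $Cn(\eps/I+I)$. So all but a fraction $C/n$ of the times are regular. Let $t$ be regular.

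{\it Step 1. Large avalanches are rare.} Let $k=n^r\le m$, where $r\ge4$ is an integer, and let $B=\sqrt{k/n}$. Consider a run whose avalanches all have size at most $nk$. It has at most $2n^2k$ spikes, so $|\Sigma(s)|\le\sqrt k/n$ by the Cauchy--Schwarz inequality. We have $Z\le2n$ during the run, and $Z\ge0$ at the start of each avalanche. By \eqref{eq:ZY}, $Y\le B$ during the run and $Y\ge-B$ at these starts.

Suppose that the run contains $\lceil\ell\rceil$ avalanches larger than $k$. Then $Y\ge-B$ at $\lceil\ell\rceil$ times which are at least $k$ apart, and $Y\le B$ until $k$ steps after the last of them. To bound the probability of this event for the Poisson walk, choose each of these times as early as possible. They are then stopping times. After each one the walk fails to climb more than $2B$ in $k$ steps, which has probability at most $C/\sqrt n$ by \eqref{eq:borel}. The event thus has probability at most $(C/\sqrt n)^\ell$, and the transfer principle excludes it.

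Let $A_r$ be the number of avalanches in the window which are larger than $n^r$. Removing those larger than $n^{r+1}$ leaves at most $A_{r+1}+1$ runs. Hence $A_r+1\le(\ell+1)(A_{r+1}+1)$. Moreover $A_r=0$ once $n^r\ge m$, which happens for a bounded $r$. We conclude that $A_4\le\ell^C$.

{\it Step 2. Small avalanches.} The remaining avalanches form at most $\ell^C$ runs of at most $2n^5$ spikes each. In each such run, $|\Sigma(s)|\le n^{-7}$. By Poisson tail bounds, Hoeffding's inequality and the transfer principle, we have the following.
\begin{itemize}
\item[(a)] At most $\ell$ points of $\Lambda_t$ lie within $n^{-6}/N$ of $\{\bar x+s/N:s=0,\dots,2n^5\}$.
\item[(b)] For all $k$ and all $j\le2n$ with $S_j\le m$, $\ \big|\#\{i\le j:\lambda_i=k\}-jb_k\big|\le\ell\sqrt n$.
\end{itemize}
Let $j_0=\#(\Lambda_t\cap(\bar x,x])$. By (a), $j_0\le\ell$ and $\sum_{s\ge1}|Z(s)-Y(s)-j_0|\le\ell$, the sum being over the run.

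Suppose that $Z$ reaches a level $j>j_0$, and that its first passage time differs from $S_{j-j_0}$. At the earlier of these two times, exactly one of $Z$ and $Y+j_0$ is at least $j$. So this happens for at most $\ell$ levels. Hence, with $O(\ell)$ exceptions, the $j$th avalanche of the run has size $\lambda_{j-j_0}$. We apply (b) at the last level where the passage times agree, and we sum over the runs. If $A^k(t,t')$ counts the avalanches of size $k$, this gives
$$|A^k(t,t+h)-b_kA(t,t+h)|\le\ell^C\sqrt n\qquad\text{for all }k .$$

{\it Step 3.} For a time which is not regular, the left side is at most $2n$. We integrate over $t$ and divide by $h$. Every avalanche then has weight one, except for $O(n)$ of them near the ends of $[0,N]$. Since $A=(1+o(1))Nn/h$, we get
$$|A^k(0,N)-b_kA|\le\ell^Cn^{-1/2}A\qquad\text{for all }k .\eqno\qed$$

\section{Absence of oscillations and proof of Theorem \ref{theo:2}}
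Let $\gamma<1/5$, so that $\sqrt\eps\le IN^{-c}$. We now fix $\beta$ so small that $n^{25}(\sqrt\eps/I+I)\to0$, and we put
$$\eta=I/n^9,\qquad\tau=I/n^6,\qquad h=\frac n{NI^2},\qquad m=\frac{n^2}{I^2},\qquad\mu=F_{v_*}(0).$$
Both $h$ and $m/N$ are $o(\eta)$. In this section, ``most times'' means all but a fraction $C/n$ of $[0,N]$. We discard the times within $\ell^5$ of the endpoints.

\subsection{Regularity of the firing rate}

\begin{lem}\label{lem:reg}
W.o.p., most times $t$ satisfy the following.

(i) For all $b=r-jI$ with integers $0\le r,j\le\ell^4$,
\begin{equation}\label{eq:reg}
H(t-b/v_*-\eta)\le H(t)-b+\eta,\qquad H(t-b/v_*+\eta)\ge H(t)-b-\eta .
\end{equation}

(ii) $H(t+\tau)-H(t)\ge n\eta$.
\end{lem}

\begin{proof}
(i) Put $X_a(t)=H(t)-H(t-a)$ and
\begin{multline*}
G(t)=\int_0^\infty\psi(a)E\Big[q(X_a(t)+IP(a))-q(v_*a+IP(a))\\
-q'(v_*a+IP(a))\big(X_a(t)-v_*a\big)\Big]da .
\end{multline*}
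By \eqref{eq:W}, the average of $X_a$ over $[0,N]$ is $\bar va+O((1+a)^2/N)$. By \eqref{eq:W} and Proposition \ref{prop:limit}, the average of $\hat W$ is $\alpha-u\nu\bar v+O(\ell/\sqrt N)$. Since $-1\le\Phi'(v_*)\le0$, Proposition \ref{prop:speed} gives
$$\frac1N\int_0^NG(t)\,dt=u\nu\,\Phi'(v_*)(\bar v-v_*)+O(\ell/\sqrt N)\le C\eps .$$

Each term of \eqref{eq:q} makes a nonnegative contribution to $G$. We keep the term $r=1$, on the event $P(a)=0$ or $P(a)=1$. For $b\in\{1,1-I\}$ and $\delta=\eta/n$, this gives
$$G(t)\ge c\int_{b/v_*}^{b/v_*+\delta}\big(b-X_a(t)\big)_+da+c\int_{b/v_*-\delta}^{b/v_*}\big(X_a(t)-b\big)_+da .$$
Since $X_a$ is nondecreasing in $a$, a failure of \eqref{eq:reg} with $\delta$ in place of $\eta$ forces $G(t)\ge c\delta^2$. This happens for a fraction at most $C\eps/\delta^2\le n^{-2}$ of the times.

The two inequalities for $-b$ are those for $b$, exchanged and taken at deterministically shifted times. Likewise, inequalities for $b$ and $b'$ at shifted times add up to the inequality for $b+b'$, the errors being added. Now $r-jI=(r-j)+j(1-I)$ is a sum of at most $2\ell^4$ terms $\pm1$ and $1-I$, and $2\ell^4\delta\le\eta$. So (i) fails for a fraction at most $\ell^Cn^{-2}$ of the times.

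(ii) By \eqref{eq:D}, most times satisfy $D(t,t+\tau)\le nN\tau I^2$. We may suppose that $H(t+\tau)-H(t)\le1/2$. Since $\ell\sqrt N=o(NI\tau)$, estimate \eqref{eq:Mloc} shows that the sum of $1-w$ over the spikes in $(t,t+\tau]$ equals
$$M(t,t+\tau)-N\big(H(t+\tau)-H(t)\big)=(1+o(1))NI\tau .$$
The Cauchy--Schwarz inequality gives $M(t,t+\tau)\ge N\tau/(2n)$. Hence $H(t+\tau)-H(t)\ge\tau/n^2=n\eta$.
\end{proof}

We now call $t$ \emph{regular} if it is calm, if $D(t,t+h)\le n^2$, and if the conclusions of Lemma \ref{lem:reg} hold at $t-\tau$, $t$ and $t+\tau$. Most times are regular. We take the whole window $(t,t+h]$ as one run.

\begin{lem}\label{lem:close}
W.o.p., for every regular $t$, we have $|Z-Y|\le\Delta:=\lceil1/(nI)\rceil$ throughout the window.
\end{lem}

\begin{proof}
Let neuron $i$ have a threshold $z\in(H(t),H(t)+\alpha m/N]$ at time $t$. By Lemma \ref{lem:reg} (ii), $H(t-\tau)+\eta<z<H(t+\tau)-\eta$. We apply the first inequality of \eqref{eq:reg} at $t-\tau$ and the second at $t+\tau$. For the values of $b$ considered there, we obtain
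$$z-H(t-a)>b\ \text{ if }a\ge b/v_*+2\tau,\qquad z-H(t-a)<b\ \text{ if }a\le b/v_*-2\tau .$$
Let $a\le\ell^2$ and $j=P_i(t)-P_i(t-a)\le\ell^4$. Then $M_i(t)-M_i(t-a)\ge r$ holds exactly when $z-H(t-a)>r-jI$. Thus $M_i(t)-M_i(t-a)=\lfloor v_*a+jI\rfloor$, except on a set of $a$ of measure at most $C\ell^8\tau$. By \eqref{eq:w},
$$|w_i(t)-\tilde w_i(t)|\le\frac I{n^5},\qquad\text{where}\quad\tilde w_i(t)=\int_0^{\ell^2}\psi(a)\rho^{\lfloor v_*a+I(P_i(t)-P_i(t-a))\rfloor}da .$$

The variables $\tilde w_i(t)$ do not involve $H$. They are i.i.d., bounded, and independent of the fractional parts of the $\theta_i(t)$. Their mean is $\mu+O(N^{-2})$. The argument for \eqref{eq:lip} shows that their variance is at most $C\ell^8I^2$. Bernstein's inequality and the grid argument of Lemma \ref{lem:dev} therefore show that w.o.p.
$$\Big|\sum_i\big(\tilde w_i(t)-\mu\big)1_{\{i\text{ has a threshold in }(x,x']\text{ at time }t\}}\Big|\le\ell^Cn$$
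for all $t\in[\ell^2,N]$ and all $0\le x'-x\le\alpha m/N$. In the grid argument we use that $\tilde w_i$ is $\ell^C$-Lipschitz between the inputs of $i$.

Consider the first $s$ spikes of the window. Those which do not start an avalanche correspond to the thresholds in an interval $(H(t),x']$. Since $t$ is calm, their neurons receive no input in the window, and their strengths are $w_i(t)+O(h)$. At most $2n/I$ spikes start an avalanche, and for them we use $D(t,t+h)\le n^2$ and $1-\mu\le CI$. Altogether,
$$|\Sigma(s)|\le m\Big(\frac I{n^5}+Ch\Big)+\ell^Cn+\sqrt{\frac{2n^3}I}\le\frac1{n^2I}.$$
We conclude by \eqref{eq:ZY}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}
Let $\chi$ be the probability measure on $(0,\infty)$ with density $e^{-x/2}/\sqrt{2\pi x}$. Fix an interval $\mathcal J=(y_1,y_2)$ with $0<y_1<y_2<\infty$.

{\it Step 1. The Poisson walk.} By Lemma \ref{lem:speed}, $\log(\mu e^{1-\mu})=-(1+o(1))(TI)^2/2$. From \eqref{eq:borel} we get
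$$\E\big[\lambda_1;(TI)^2\lambda_1\in\mathcal J\big]=\frac{\chi(\mathcal J)+o(1)}{TI},\qquad\E\lambda_1^2\le\frac C{I^3},\qquad\E e^{cI^2\lambda_1}\le1+CI .$$
Let $k_0=\lceil I^{-2}n^{-1/2}\rceil$. Call an index $j\ge2\Delta+2$ \emph{clean} if
\begin{itemize}
\item[(a)] $S_{j-1}-S_{j-2\Delta-2}\le k_0$ and $S_{j+2\Delta+1}-S_j\le k_0$,
\item[(b)] $Y(s)\le j-1-2\Delta$ for $S_{j-1}+k_0\le s\le S_j-k_0$.
\end{itemize}
Condition (a) is independent of $\lambda_j$, and it fails with probability at most $C\Delta/\sqrt{k_0}=o(1)$. If (b) fails, then $\lambda_j>k_0$. Moreover, from the first $s\ge S_{j-1}+k_0$ with $Y(s)>j-1-2\Delta$, the walk needs at least $k_0$ steps to reach $j$. By \eqref{eq:borel}, this has probability at most $C\Delta/k_0\le CI/\sqrt n$. The Cauchy--Schwarz inequality now gives $\E[\lambda_j;j\text{ not clean}]=o(1/I)$.

Let $J=\lfloor(n-1)/I\rfloor$. Let $\mathcal S$ be the sum of $\lambda_j$ over the clean $j\le J$ for which both numbers $(TI)^2(\lambda_j\pm2k_0)$ lie in $\mathcal J$. Split the indices into consecutive groups of length $\lceil1/I\rceil$. There are at most $n$ groups, and the contributions of the even groups are independent, as are those of the odd groups. Each contribution, multiplied by $I^2$, has a bounded exponential moment. By Bernstein's inequality, $|\mathcal S-\E\mathcal S|\le n^{2/3}I^{-2}$ w.o.p. Since $k_0I^2\to0$, we have w.o.p.
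\begin{equation}\label{eq:S}
\mathcal S=\big(\chi(\mathcal J)+o(1)\big)\frac{Nh}T .
\end{equation}

{\it Step 2. Clean indices give avalanches.} Let $t$ be regular. By \eqref{eq:A}, $Z$ reaches $J+3\Delta+1$ within the window. So $Y$ reaches $J+2\Delta+1$ within the window, and \eqref{eq:S} applies by the transfer principle.

Avalanches end exactly at the strict record times of $Z$. By Lemma \ref{lem:close}, every interval $(S_i,S_{i+2\Delta+1}]$ contains such a time. If $j$ is clean, there is thus a record at most $k_0$ steps before $S_{j-1}$, and another at most $k_0$ steps after $S_j$. By (b), there is none in $[S_{j-1}+k_0,S_j-k_0]$. So each index counted in $\mathcal S$ gives an avalanche whose endpoints are within $k_0$ of $S_{j-1}$ and $S_j$. These avalanches are distinct, because $\lambda_j/k_0\to\infty$ for these indices.

Hence every regular window contains at least $(\chi(\mathcal J)-o(1))Nh/T$ spikes in avalanches whose size $L$ satisfies $(TI)^2L\in\mathcal J$.

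{\it Step 3. Conclusion.} We integrate over $t$ and recall that $M=(1+o(1))N^2/T$. This gives
$$\frac1M\sum_jL_j1_{\{(TI)^2L_j\in\mathcal J\}}\ge\chi(\mathcal J)-o(1).$$
Both sides define probability measures, so these lower bounds for all $\mathcal J$ imply the second item of the theorem.

Taking $\chi(\mathcal J)$ close to one, Step 2 also shows that $M(t,t+h)\ge(1-o(1))Nh/T$ for most times. The time average of $M(t,t+h)$ is at most $(1+o(1))Nh/T$. So $M(t,t+h)/(Nh)$ tends to $1/T$ in the mean over $t$. By \eqref{eq:D}, the sum of $|w-1|$ over all spikes is $o(N^2)$. Therefore
$$\frac1N\int_0^{N-h}\Big|\frac{H(t+h)-H(t)}h-\frac1T\Big|\,dt\longrightarrow0 .$$
Finally, \eqref{eq:W} gives
$$W(t)=\alpha+(W(0)-\alpha)e^{-t/\nu}-u\int_0^te^{-(t-s)/\nu}dH(s).$$
Replacing $dH(s)$ by $h^{-1}(H(s+h)-H(s))\,ds$ changes this function by $o(1)$ in the mean over $t$. The first item follows.\qed

\section{Small inputs and proof of Proposition \ref{prop:small}}
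Let $\gamma=1$, and define $s_0$ by $\alpha(1-e^{-s_0/\nu})=(1+\alpha)/2$. Suppose that $H(t+\ell^3)-H(t)\le1/2$ for some $t\le N-\ell^3$. No neuron spikes twice in $(t,t+\ell^3]$, so every spike in $(t+s_0,t+\ell^3]$ has strength at least $(1+\alpha)/2$.

Let $M'$ be the number of these spikes, and let $d$ be as in \eqref{eq:Mloc} for this interval. Then $Nd\ge(1+\alpha)M'/2$. But $Nd\ge c\ell^3$, so \eqref{eq:Mloc} gives $M'=(1+o(1))Nd$. This is impossible because $\alpha>1$.

Hence $H$ increases by more than $1/2$ on every interval of length $\ell^3$, and $M\ge cN^2/\ell^3$. Since $A\le C\ell^2N$, the avalanches smaller than $N/\ell^6$ contain at most $CN^2/\ell^4$ spikes.\qed

\end{document}
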